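# A socle proof of the criterion for Weierstrass flat homomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Đoàn Trung Cường characterized the flat homomorphisms $A\to B$ of Noetherian rings, with $B$ local, for which every element of $B$ is a unit times an element of $A$. His proof is an induction on dimension. We replace the induction by one socle computation at one associated prime. The argument also works for non-local $B$, where it characterizes when every ideal is extended. This gives his preparation theorems for curves without localizing.

## 1. The theorem

Rings are commutative with $1$. For a homomorphism $\varphi\colon A\to B$ and ideals $I\subseteq A$, $J\subseteq B$, write $IB=\varphi(I)B$ and $J\cap A=\varphi^{-1}(J)$. The ideal $J$ is *extended* if it is generated by elements of $\varphi(A)$, that is, if $J=(J\cap A)B$. The map $\varphi$ is *Weierstrass* if every element of $B$ has the form $u\varphi(a)$ with $u\in B^\times$ and $a\in A$. Residue fields are denoted by $\kappa(\cdot)$.

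**Theorem 1.** *Let $\varphi\colon A\to B$ be a flat homomorphism of Noetherian rings. The following are equivalent.*

**(E)** *Every ideal of $B$ is extended.*

**(C)** *For every prime $P$ of $B$, with $\mathfrak p=P\cap A$:*

- *(a) $P=\mathfrak pB$;*
- *(b) $B_P$ is a principal ideal ring, or $\kappa(\mathfrak p)\to\kappa(P)$ is an isomorphism.*

*If $B$ is local, they are also equivalent to:*

**(W)** *$\varphi$ is Weierstrass.*

### Previous work

The equivalence (W)$\Leftrightarrow$(C) for local $B$ is the main theorem of Cường [C, Theorem 2.3]. He used it to generalize preparation theorems for curves that Harbater, Hartmann and Krashen had proved by patching [HH, HHK1]. For the completion of a one-dimensional reduced local ring, Epstein and Shapiro also show that all ideals are extended if all primes are [ES, Theorem 2.9]. I know of no proof of the full theorem other than Cường's.

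The substantial direction is the sufficiency of (C). In [C], the case of a principal maximal ideal is treated with a length formula, and the other case by induction on dimension, starting from Artinian rings. The inductive step splits according to whether dividing by $bB\cap A$ lowers the dimension. If it does not, the induction hypothesis is applied at every non-maximal prime to reduce to an ideal of finite length. That ideal is handled by flat base change for zeroth local cohomology and a second use of the Artinian case.

### What is new

We prove sufficiency directly. After dividing by its contraction, a non-extended ideal contains a nonzero socle element at some prime. Flatness says that this socle is extended, and each alternative in (b) then gives an immediate contradiction.

The proof uses no induction, Krull dimension, length, local cohomology, completion or primary decomposition, and there is no separate Artinian case. It does not need $B$ to be local, so it also yields the global equivalence (E)$\Leftrightarrow$(C).

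The idea of dividing by the contraction, the observation that $B\otimes_AA_{\mathfrak p}=B_P$, and the ideas of the two easy steps §2.2 and §2.3 come from [C]. All are proved here, and no result of [C] is assumed.

Section 2 is the complete proof. Section 3, which it does not need, gives the application to curves.

## 2. Proof of Theorem 1

Flatness is preserved by base change and localization. Beyond this we use three textbook facts.

**(S1)** A nonzero ideal of a Noetherian ring contains an element whose annihilator is prime. (Take an annihilator maximal among those of its nonzero elements.)

**(S2)** If $B$ is flat over $A$ and $I=(x_1,\dots,x_n)\subseteq A$, then $I\otimes_AB=IB$ and $\operatorname{Ann}_B(IB)=\operatorname{Ann}_A(I)B$. (Tensor the exact sequences $0\to I\to A$ and $0\to\operatorname{Ann}_A(I)\to A\to A^n$ with $B$.)

**(S3)** A Noetherian local ring $(B,P)$ with $\dim_{B/P}P/P^2\le1$ is a principal ideal ring. (Nakayama's lemma gives $P=(t)$. By Krull's intersection theorem, every nonzero element is a unit times a power of $t$.)

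### 2.1. (C) implies (E)

Let $J$ be an ideal of $B$ and put $I=J\cap A$. The map $A/I\to B/IB$ is flat. It inherits (a), and it inherits (b) because residue fields are unchanged and quotients of principal ideal rings are principal ideal rings. Passing to this map and to $J/IB$, we may assume $J\cap A=0$. We must show that $J=0$.

Suppose not. By (S1), choose $b\in J$ whose annihilator $P$ is prime. Put $\mathfrak p=P\cap A$ and $S=A\setminus\mathfrak p$. By (a), every prime $Q$ of $B$ that misses $\varphi(S)$ satisfies
$$Q=(Q\cap A)B\subseteq\mathfrak pB=P.$$
Hence $S^{-1}B=B_P$. After inverting $S$, the map $A\to B/J$ is still injective and $b$ is still nonzero. So we may also assume that $A$ and $B$ are local, with maximal ideals $\mathfrak p$ and $P=\mathfrak pB$.

Let $V=\operatorname{Ann}_A(\mathfrak p)$ be the socle of $A$. By (S2),
$$0\ne b\in\operatorname{Ann}_B(P)=VB.$$
Now apply (b).

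- If $A/\mathfrak p=B/P$, then $B=\varphi(A)+P$, so $VB=\varphi(V)$. Thus $b\in\varphi(J\cap A)=0$.
- If $B$ is a principal ideal ring, then $VB$ is a principal ideal killed by $P$, hence a one-dimensional $B/P$-vector space. So $VB=bB\subseteq J$. Thus $V\subseteq J\cap A=0$, and $b=0$.

Both cases contradict $b\neq0$.

### 2.2. For local $B$, (E) is equivalent to (W)

Clearly (W) implies (E). Assume (E) and let $0\ne b\in B$. The ideal $bB$ has generators $c_1b,\dots,c_nb$ lying in $\varphi(A)$. Write $b=\sum d_ic_ib$. Then $1-\sum d_ic_i$ kills $b$, so it is not a unit. Since $B$ is local, some $c_i$ is a unit, and $b=c_i^{-1}(c_ib)$ has the required form.

### 2.3. (E) implies (C)

Condition (a) is a special case of (E). For (b), note that $A_{\mathfrak p}\to B_P$ is flat and inherits (E). So assume that $(A,\mathfrak p)$ and $(B,P)$ are local, with residue fields $k\subseteq K$, and that $B$ is not a principal ideal ring. By (S2),
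$$P/P^2=P\otimes_BK=\mathfrak p\otimes_AK=(\mathfrak p/\mathfrak p^2)\otimes_kK.$$
Choose $x_1,\dots,x_n\in\mathfrak p$ giving a $k$-basis of $\mathfrak p/\mathfrak p^2$. They give a $K$-basis of $P/P^2$ in which all elements of $\varphi(\mathfrak p)$ have coordinates in $k$. By (S3), $n\ge2$.

Let $f\in B$. By §2.2 there is a unit $u$ such that $u\bigl(\varphi(x_1)+f\varphi(x_2)\bigr)$ lies in $\varphi(A)\cap P=\varphi(\mathfrak p)$. Its first two coordinates are $\bar u\neq0$ and $\bar u\bar f$. Both lie in $k$, so $\bar f\in k$. Hence $K=k$.

This proves Theorem 1. ∎

**Remark.** Locality cannot simply be dropped for (W). Let $E$ be a complex elliptic curve and $p$ a non-torsion point. The open immersion $E\setminus\{0,p\}\to E\setminus\{0\}$ gives a flat extension $A\subsetneq B$ satisfying (C). It is not Weierstrass, because $B^\times=\mathbb C^\times$.

## 3. Application to curves

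Let $(R,\mathfrak m)$ be a complete Noetherian local domain of dimension one. Let $\mathcal X$ be a connected normal projective curve over $R$ that dominates $\operatorname{Spec}R$. Thus $\mathcal X$ is integral of dimension two, and its closed fiber $X$ has pure dimension one. Write $\mathcal O_x=\mathcal O_{\mathcal X,x}$.

Let $U\subseteq X$ be a nonempty subset contained in an affine open $\operatorname{Spec}C$ of $\mathcal X$. Put $R_U=\bigcap_{x\in U}\mathcal O_x$, and let $\widehat R_U$ be its $\mathfrak m$-adic completion.

**Theorem 2.**

*(i) The ring $\widehat R_U$ is a finite product of normal domains $B_i$, and each $R_U\to B_i$ is Weierstrass. If $U$ lies in one irreducible component of $X$, there is only one factor, so $R_U\to\widehat R_U$ is Weierstrass.*

*(ii) Let $x\in X$ be closed. The map from $\mathcal O_x$ to its completion at the maximal ideal is Weierstrass if and only if, for every reduced irreducible component $X_j$ of $X$ through $x$, the completion of $\mathcal O_{X_j,x}$ is a domain.*

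A Weierstrass map remains Weierstrass when its target is localized. So (i) contains [C, Theorems 3.3 and 3.6], which concern the localizations of the $B_i$, and it answers the question in [C, Remark 3.4]. Part (ii) contains [C, Theorem 3.5].

Over a complete discrete valuation ring, unlocalized statements were already obtained by patching: for smooth $\mathcal X$ in [HH, Proposition 4.7], and for open $U$ meeting only one component in [HHK1, Theorem 3.1(a)]. Patching for reducible open sets is developed in [HHK2]. The point here is the uniform derivation from Theorem 1.

Besides the basic properties of adic completion [M, §8], we use three standard results.

**(H)** If $S$ is a finitely generated $R$-algebra and $x$ is an isolated point of the closed fiber of $\operatorname{Spec}S$, then $S_x$ is finite over $R$ and is a direct factor of $S$ [EGA, IV, 18.5.11].

**(N)** A normal local ring essentially of finite type over $R$ has normal completion [EGA, IV, 7.8.3]. A Noetherian local ring with normal completion is normal [M, Theorem 23.9 and its corollary].

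**(L)** If $M$ is an $\mathfrak m$-adically separated $R$-module, then finitely many elements that generate $M/\mathfrak mM$ generate $M$ [M, Theorem 8.4].

We first check that $R_U$ is well behaved for arbitrary $U$, which is implicit in [C].

**Lemma 3.** *The ring $R_U$ is Noetherian. For each of its primes $\mathfrak q$, we have $(R_U)_{\mathfrak q}=\mathcal O_y$ for a point $y$ that specializes to a point of $U$.*

*Proof.* We have $C\subseteq R_U$. Let $y$ be the point $\mathfrak q\cap C$, and suppose that its closure misses $U$. By prime avoidance, choose $c\in\mathfrak q\cap C$ that does not vanish at the generic point of any component of $X$ meeting $U$. Then $V(c)\cap U$ consists of finitely many points $x$, each isolated in $V(c)\cap X$.

By (H), the corresponding schemes $\operatorname{Spec}(\mathcal O_x/c)$ are open and closed in $\operatorname{Spec}(C/c)$. Removing them leaves a closed subscheme that contains $y$ and misses $U$. Its ideal $\mathfrak d\subseteq C$ is locally $(c)$ or $(1)$, so it is invertible. Moreover $\mathfrak d\subseteq\mathfrak q$ and $\mathfrak d^{-1}\subseteq R_U$. Hence $1\in\mathfrak d\mathfrak d^{-1}\subseteq\mathfrak q$, a contradiction.

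So $y$ specializes to a point of $U$. Therefore $C\subseteq R_U\subseteq\mathcal O_y=C_{\mathfrak q\cap C}$, which gives $(R_U)_{\mathfrak q}=\mathcal O_y$.

Finally, let $J$ be an ideal of $R_U$ and $f\in J$. For each $\mathfrak q$ there is $s\in C\setminus\mathfrak q$ with $sf\in J\cap C$. So $J=(J\cap C)R_U$ locally, hence globally, and $J$ is finitely generated. ∎

The use of (L) in the next lemma follows [C, Proposition 3.2].

**Lemma 4.** *Let $A=R_U$, and let $B$ be its completion at a proper ideal $\mathfrak a\supseteq\mathfrak mA$. Then $B$ is normal of dimension at most two. If $P$ is a non-minimal prime of $B$ not containing $\mathfrak m$, then $A\to B/P$ is surjective and $P$ is extended.*

*Proof.* Every maximal ideal $Q$ of $B$ contains $\mathfrak aB$. So $B_Q$ has the same completion as $A_{Q\cap A}$, which by Lemma 3 is $\mathcal O_y$ for some $y\in X$. The first assertion follows from (N). If $Q$ has height two, then $y$ is closed, so $B/Q$ is finite over $R/\mathfrak m$.

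All primes containing $P+\mathfrak mB$ have height two. Thus $B/(P+\mathfrak mB)$ is Artinian and finite-dimensional over $R/\mathfrak m$. It is killed by a power of $\mathfrak a$, so it is a quotient of $A$. The ring $B/P$ is $\mathfrak a$-adically complete and separated, hence $\mathfrak m$-adically separated. By (L), $A\to B/P$ is surjective.

Put $\mathfrak p=P\cap A$. Then $A/\mathfrak p\cong B/P$ is $\mathfrak a$-adically complete, so it equals its completion $B/\mathfrak pB$. Hence $P=\mathfrak pB$. ∎

*Proof of Theorem 2(i).* Put $A=R_U$ and $B=\widehat R_U$. By Lemma 4 and the equality $A/\mathfrak mA=B/\mathfrak mB$, every non-minimal prime of $B$ is extended and has trivial residue field extension.

Let $b\in B$ be a non-zero-divisor, and put $I=bB\cap A$. Since $B$ is Noetherian, $bB$ contains a finite product of primes containing $b$. These primes are non-minimal, hence extended from nonzero ideals of the domain $A$. So $I\ne0$. By flatness $IB$ contains a non-zero-divisor, so every prime containing $IB$ is non-minimal.

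Thus $A/I\to B/IB$ satisfies (C). The ideal $bB/IB$ contracts to zero, so Theorem 1 gives $bB=IB$. Since $B=A+\mathfrak mB$,
$$b\in IB=I+\mathfrak mIB=I+\mathfrak m\,bB.$$
Hence $(1-z)b\in A$ for some $z\in\mathfrak mB$, and $1-z$ is a unit.

Being normal and Noetherian, $B$ is a finite product of normal domains $B_i$. For $0\ne b_i\in B_i$, apply the above to $b=(1,\dots,b_i,\dots,1)$. This shows that $A\to B_i$ is Weierstrass.

Now suppose that $U$ lies in a component with generic point $\eta$. Let $\mathfrak p\supseteq\mathfrak mA$ be the prime of functions vanishing at $\eta$. By Lemma 3, each maximal ideal of $A$ consists of the functions vanishing at some point of $U$, so it contains $\mathfrak p$. Therefore the prime $\mathfrak pB$ lies in every maximal ideal of $B$, and there is only one factor. ∎

*Proof of Theorem 2(ii).* Put $A=\mathcal O_x$, and let $B$ be its completion at the maximal ideal. By Lemma 4, $B$ is a normal local domain of dimension at most two. Condition (b) holds: the residue fields agree at the maximal ideal, and the other localizations are fields or discrete valuation rings.

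The zero ideal and the maximal ideal are extended. By Lemma 4, so is every other prime not containing $\mathfrak m$. Any remaining prime contains some $\mathfrak p_jB$, where $\mathfrak p_j$ is the ideal of $X_j$. The ring $B/\mathfrak p_jB$ is the completion of $\mathcal O_{X_j,x}$ and has dimension one. If these rings are domains, the remaining primes are exactly the $\mathfrak p_jB$, and Theorem 1 applies.

Conversely, by faithful flatness some prime of $B$ lies over $\mathfrak p_j$. If $A\to B$ is Weierstrass, this prime is $\mathfrak p_jB$, so $B/\mathfrak p_jB$ is a domain. ∎

**Remark.** It suffices to assume that $U$ lies in an affine open of $X$ rather than of $\mathcal X$, by a standard argument (compare [BLR, §6.7]). On each component choose a closed point $x\notin U$, and a function $c\in\mathcal O_x$ having $x$ as an isolated zero on $X$. By (H), $\operatorname{Spec}(\mathcal O_x/c)$ is finite over $R$, hence closed in $\mathcal X$, and it is a Cartier divisor meeting $X$ only at $x$. The sum of these divisors is ample on $X$, hence on $\mathcal X$ [EGA, III, 4.7.1]. Its complement is an affine open containing $U$.
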